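\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\inj}{\mathrm{inj}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\title{The Lidick\'y--Murphy conjecture holds for chordal graphs\\ and for $r$-partite hosts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $H$ is $K_{r+1}$-Tur\'an-good if, for all large $n$, no $n$-vertex $K_{r+1}$-free graph has more copies of $H$ than the Tur\'an graph $T_r(n)$. Lidick\'y and Murphy conjectured that this holds whenever $r\ge v(H)+1$. It is known for $r\ge Cv(H)$, where $C$ is a large constant.

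In this paper, we reach the conjectured threshold in two directions. First, every chordal graph $H$ with an edge is $K_{r+1}$-Tur\'an-good and $K_{r+1}$-Tur\'an-stable as soon as $r\ge\Delta(H)+1$, and the same holds for complements of chordal graphs when $r\ge v(H)+1$. Second, for \emph{every} graph $H$ with an edge and every $r\ge v(H)+1$, the Tur\'an graph is the unique maximizer among all large graphs of fractional chromatic number at most $r$. These thresholds are best possible up to a square-root error term. We also deduce that, for $r\ge v(H)$, the uniform distribution on $r$ colors maximizes the probability that a random coloring of $H$ is proper. This extends the shameful conjecture, proved by Dong, to arbitrary color distributions. The Lidick\'y--Murphy conjecture remains open in full generality.
\end{abstract}

\section{Introduction}

Let $v(H)$, $e(H)$ and $\Delta(H)$ be the order, size and maximum degree of a graph $H$, and let $\N(H,G)$ count the copies of $H$ in a host graph $G$. The generalized Tur\'an number $\ex(n,H,F)$, studied systematically since the work of Alon and Shikhelman~\cite{AS}, is the largest value of $\N(H,G)$ over all $n$-vertex $F$-free graphs $G$. Write $T_r(n)$ for the balanced complete $r$-partite graph of order $n$. Tur\'an~\cite{Turan} for $H=K_2$, and Zykov~\cite{Zykov} for all cliques, showed that $T_r(n)$ attains $\ex(n,H,K_{r+1})$.

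We call $H$ \emph{$K_{r+1}$-Tur\'an-good} if $T_r(n)$ attains $\ex(n,H,K_{r+1})$ for all large $n$, and \emph{strictly} so if no other graph does. We call $H$ \emph{$K_{r+1}$-Tur\'an-stable} if every $n$-vertex $K_{r+1}$-free graph with $\ex(n,H,K_{r+1})-o(n^{v(H)})$ copies of $H$ can be turned into $T_r(n)$ by changing $o(n^2)$ adjacencies.

Gerbner and Palmer~\cite{GP} conjectured that every graph is $K_{r+1}$-Tur\'an-good once $r$ is large. Morrison, Nir, Norin, Rz\k{a}\.{z}ewski, and Wesolek~\cite{MNNRW} proved this for $r\ge300v(H)^9$, and Gerbner and Hama Karim~\cite{GH} obtained stability in that range. Yang~\cite{Yang} lowered the bound for both properties to $4v(H)^3+11v(H)^2$. To our knowledge, the best published bounds are the following.

\begin{theorem}[Wang, Kang, and Zhao~\cite{WKZ}]
If $e(H)\ge1$ and $r\ge168e(H)$, then $H$ is strictly $K_{r+1}$-Tur\'an-good and $K_{r+1}$-Tur\'an-stable.
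\end{theorem}

\begin{theorem}[Zhao, Kang, and Wang~\cite{ZKW}]
There is a constant $C$ such that $H$ is strictly $K_{r+1}$-Tur\'an-good whenever $e(H)\ge1$ and $r\ge Cv(H)$.
\end{theorem}

These results rest on perturbative estimates, which need a large constant. The central open problem is to remove that constant.

\begin{conjecture}[Lidick\'y and Murphy~\cite{LM}, see also~\cite{MNNRW}]\label{conj:LM}
Every graph $H$ is $K_{r+1}$-Tur\'an-good for $r\ge v(H)+1$.
\end{conjecture}

Tur\'an-goodness can fail in two ways: the Tur\'an graph may lose to an unbalanced $r$-partite graph, or to a graph that is not $r$-partite. A graph is \emph{chordal} if it has no induced cycle of length at least four. For small $r$, both failures occur among chordal graphs. Stars give the first. The examples of Gy\H{o}ri, Pach, and Simonovits~\cite{GPS} and of Grzesik, Gy\H{o}ri, Salia, and Tompkins~\cite{GGST} give the second. Our first theorem excludes both failures for all chordal graphs, under a condition weaker than the conjectured one.

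\begin{theorem}\label{thm:chordal}
Let $H$ be a chordal graph with an edge, and let $r\ge\Delta(H)+1$. Then $H$ is strictly $K_{r+1}$-Tur\'an-good and $K_{r+1}$-Tur\'an-stable.
\end{theorem}

For large $n$, this contains the theorems of Tur\'an and Zykov, the known result for stars~\cite{CNR}, and Gerbner's theorem on paths~\cite{Gerbner} for $r\ge3$. It also covers all forests, interval graphs, split graphs and $k$-trees.

Let $\mathcal C$ be the class of graphs that can be built from a chordal graph, possibly with no vertices, by repeatedly adding a vertex whose non-neighbors form an independent set. By Theorem~\ref{thm:dirac} below, $\mathcal C$ contains the complement of every chordal graph, and also the join of such a complement with any chordal graph.

\begin{theorem}\label{thm:cochordal}
Let $H\in\mathcal C$ have an edge, and let $r\ge v(H)+1$. Then $H$ is strictly $K_{r+1}$-Tur\'an-good and $K_{r+1}$-Tur\'an-stable.
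\end{theorem}

Our next theorem excludes the first kind of failure for every graph $H$, throughout the conjectured range. In fact, it proves Conjecture~\ref{conj:LM} with the clique number of the host replaced by its fractional chromatic number $\chi_f$.

\begin{theorem}\label{thm:fractional}
Let $H$ be any graph with an edge, let $r\ge v(H)+1$, and let $n$ be sufficiently large. Then $T_r(n)$ is the unique graph with the most copies of $H$ among the $n$-vertex graphs $G$ with $\chi_f(G)\le r$. In particular, this holds among the $r$-partite graphs.
\end{theorem}

Let $p_r(H)$ be the probability that a uniformly random $r$-coloring of $V(H)$ is proper. The shameful conjecture of Bartels and Welsh~\cite{BW} asserts that $p_r(H)\ge p_{r-1}(H)$ for $r=v(H)$. Dong~\cite{Dong} proved it for all $r\ge v(H)$. Fadnavis~\cite{Fadnavis} asked more generally when the uniform distribution on the colors is optimal. She proved that it is for claw-free graphs, for stars when $r\ge v(H)$, and for all graphs when $r>4\cdot10^4\Delta(H)^4$. We obtain her bound for stars for every graph.

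\begin{corollary}\label{cor:shameful}
Let $r\ge v(H)$, and color the vertices of $H$ independently according to any distribution on $r$ colors. Then the coloring is proper with probability at most $p_r(H)$.
\end{corollary}

The uniform distribution on $r-1$ of the colors gives Dong's inequality for integers $r$.

The star $K_{1,\Delta}$ shows that all these thresholds are asymptotically best possible, since an unbalanced $r$-partite graph beats $T_r(n)$ whenever $2\le r\le\Delta-2\sqrt\Delta-1$. This phenomenon is known~\cite{BN}, and we recall the computation in Section~\ref{sec:remarks}. We do not prove Conjecture~\ref{conj:LM} in full. The remaining case concerns graphs $H\notin\mathcal C$ and $K_{r+1}$-free hosts with $\chi_f(G)>r$.

The proofs use no perturbative expansion. For Theorem~\ref{thm:chordal}, the optimizer in K\"orner's graph entropy~\cite{Korner,CKLMS} assigns to each host vertex a number that plays the role of the size of its part. We then delete the vertices of $H$ one at a time and keep track of powers of these numbers. (Chao and Yu~\cite{ChaoYu} use entropy in Tur\'an problems in a different way.) For Theorems~\ref{thm:cochordal} and~\ref{thm:fractional}, we pass to the neighborhood of a host vertex, as in Erd\H{o}s's proof of Tur\'an's theorem~\cite{Erdos}, and combine this with a recoloring inequality.

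\medskip
{\noindent\bf Notation:}
We write $\inj(H,G)=|\mathrm{Aut}(H)|\N(H,G)$ for the number of injective homomorphisms from $H$ to $G$. For $C\subseteq V(G)$, the set of common neighbors of $C$ is $N(C)$, with $N(\varnothing)=V(G)$ and $N(x)=N(\{x\})$. Neighborhoods and degrees in $H$ are written $N_H(u)$ and $d_H(u)$. For a function $f$ on vertices, $f(S)=\sum_{x\in S}f(x)$. Recall that $\chi_f(G)\le r$ if and only if there is a random independent set $J$ with $\Prb(x\in J)=1/r$ for every $x\in V(G)$. Such a graph is $K_{r+1}$-free.

Section~\ref{sec:prelim} reduces our theorems to inequalities for weighted graphs. Section~\ref{sec:chordal} proves Theorem~\ref{thm:chordal}. Section~\ref{sec:pivot} proves Theorems~\ref{thm:cochordal} and~\ref{thm:fractional} and Corollary~\ref{cor:shameful}.

\section{Preliminaries}\label{sec:prelim}

A vertex is \emph{simplicial} if its neighbors form a clique. We use three classical results.

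\begin{theorem}[Dirac~\cite{Dirac}]\label{thm:dirac}
Every chordal graph is complete or has two nonadjacent simplicial vertices.
\end{theorem}

\begin{theorem}[Erd\H{o}s and Simonovits, see~\cite{Simonovits}]\label{thm:ES}
For fixed $r\ge2$, every $n$-vertex $K_{r+1}$-free graph with $(1-1/r-o(1))n^2/2$ edges can be turned into $T_r(n)$ by changing $o(n^2)$ adjacencies.
\end{theorem}

\begin{theorem}[Andr\'asfai, Erd\H{o}s, and S\'os~\cite{AES}]\label{thm:AES}
For $r\ge2$, every $n$-vertex $K_{r+1}$-free graph with minimum degree greater than $\frac{3r-4}{3r-1}n$ is $r$-partite.
\end{theorem}

A \emph{weighted graph} $(G,\mu)$ is a finite graph with positive vertex weights $\mu(x)$ of total $1$. Put
$$t(H;G,\mu)=\sum_{\varphi}\prod_{u\in V(H)}\mu(\varphi(u)),$$
where $\varphi$ runs over all homomorphisms from $H$ to $G$, injective or not. For $K_r$ with equal weights, this is $p_r(H)$. Both quantities equal $1$ if $H$ has no edges, including when $H$ has no vertices. We also put
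$$a(x)=1-\mu(N(x))>0,\qquad \delta_r(G,\mu)=\sum_x\mu(x)a(x)-\frac1r=1-\frac1r-t(K_2;G,\mu).$$
If $N(x)\ne\varnothing$, then $(G_x,\mu_x)$ denotes the graph $G[N(x)]$ with weights $\mu/(1-a(x))$.

The first lemma is the key to Theorem~\ref{thm:chordal}. The optimization problem in its proof defines the entropy of the complement of $G$, and its optimality condition is standard~\cite{CKLMS}. For $G=K_r$, one may take $\rho=r\mu$, and both inequalities are then equalities.

\begin{lemma}\label{lem:weights}
Let $(G,\mu)$ be a weighted $K_{r+1}$-free graph. There is a function $\rho:V(G)\to(0,\infty)$ such that every clique $C$ of $G$, including the empty one, satisfies
\begin{equation}\label{eq:weights}
\mu(N(C))\le1-\frac{\rho(C)}r\qquad\text{and}\qquad\sum_{x\in N(C)}\frac{\mu(x)}{\rho(x)}\le1-\frac{|C|}r.
\end{equation}
\end{lemma}

\begin{proof}
Choose $q$ in the convex hull of the indicator vectors of the cliques of $G$ so as to maximize $\sum_x\mu(x)\log q(x)$. Single vertices are cliques, so the maximum is finite and $q>0$. Put $c=\mu/q$. For a clique $K$, the derivative of the objective at $q$ in the direction $\one_K-q$ equals $c(K)-1$. Hence $c(K)\le1$.

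Let $Q$ be a random clique with $\Prb(x\in Q)=q(x)$ for all $x$. The sets $C$ and $Q\cap N(C)$ are disjoint, and their union is a clique. Therefore
$$c(C)+c(Q\cap N(C))\le1\qquad\text{and}\qquad|C|+|Q\cap N(C)|\le r.$$
Taking expectations gives $c(C)+\mu(N(C))\le1$ and $|C|+q(N(C))\le r$. Now set $\rho=rc$.
\end{proof}

Taking $C=\{x\}$ gives $ra(x)\ge\rho(x)$. Taking $C=\varnothing$ then yields the Caro--Wei inequality
\begin{equation}\label{eq:CW}
\sum_x\frac{\mu(x)}{ra(x)}\le1.
\end{equation}
By the Cauchy--Schwarz inequality, it follows that $\delta_r(G,\mu)\ge0$.

\begin{lemma}\label{lem:tangent}
Let $r\ge2$, $0\le\eta\le1/(4r^2)$ and $0<g\le1$. Then
$$\left(\frac{1-g}{1-1/r}\right)^{r-1}\le1+(1-\eta)\left(\frac1{rg}-1\right)-\eta(rg-1).$$
\end{lemma}

\begin{proof}
Put $y=rg$ and $f(y)=y\left(\frac{r-y}{r-1}\right)^{r-1}$. After multiplication by $y$, the claim becomes $f(y)\le1-\eta(y-1)^2$. We have $f(1)=1$, $f'(1)=0$, and $(\log f)''\le-1/y^2\le-1/r^2$ on $(0,r)$. Thus
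$$f(y)\le\exp\left(-\frac{(y-1)^2}{2r^2}\right)\le1-\frac{(y-1)^2}{4r^2}$$
on $(0,r]$, since $e^{-u}\le1-u/2$ for $0\le u\le1$.
\end{proof}

We now reduce the exact results to a weighted inequality, by a standard stability argument.

\begin{proposition}\label{prop:exact}
Let $H$ be an $r$-colorable graph with $h$ vertices and at least one edge. Let $\mathcal G$ be either the class of $K_{r+1}$-free graphs or the class of graphs with $\chi_f\le r$. Suppose that, for some $\gamma>0$,
\begin{equation}\label{eq:target}
t(H;G,\mu)\le p_r(H)-\gamma\,\delta_r(G,\mu)\qquad\text{for all }G\in\mathcal G\text{ and all }\mu.
\end{equation}
\begin{enumerate}
\item[\rm(i)] Every $n$-vertex $G\in\mathcal G$ with $\N(H,G)\ge\N(H,T_r(n))-o(n^h)$ can be turned into $T_r(n)$ by changing $o(n^2)$ adjacencies.
\item[\rm(ii)] For large $n$, the graph $T_r(n)$ is the unique $n$-vertex member of $\mathcal G$ maximizing $\N(H,G)$.
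\end{enumerate}
\end{proposition}

\begin{proof}
Write $p=p_r(H)$. For equal weights $\mu$, we have $\inj(H,G)=t(H;G,\mu)n^h+O(n^{h-1})$, while $\inj(H,T_r(n))=pn^h+O(n^{h-1})$. Under the hypothesis of (i), inequality~\eqref{eq:target} gives $\delta_r(G,\mu)=o(1)$, so Theorem~\ref{thm:ES} applies.

For (ii), let $G$ be a maximizer. By (i), it differs in $o(n^2)$ pairs from a Tur\'an graph with parts $V_1,\ldots,V_r$. Let $I(x)$ count the injective homomorphisms from $H$ to $G$ whose image contains $x$. By averaging, some vertex $x_0$ has $I(x_0)\ge(hp-o(1))n^{h-1}$. Replacing another vertex $x$ by a nonadjacent twin of $x_0$ produces a graph that is homomorphic to $G$, and hence lies in $\mathcal G$. It increases $\inj(H,\cdot)$ by at least $I(x_0)-I(x)-h^2n^{h-2}$. Therefore
\begin{equation}\label{eq:Ilower}
I(x)\ge(hp-o(1))n^{h-1}\qquad\text{for all }x\in V(G).
\end{equation}

Fix $x$ and put $\alpha_i=|N(x)\cap V_i|/|V_i|$. Every choice of one neighbor of $x$ from each part includes one of the $o(n^2)$ missing cross edges, since $G$ is $K_{r+1}$-free. Hence $\prod_i\alpha_i=o(1)$, and we may assume that $\alpha_1=o(1)$. Moreover, $I(x)=(\Phi(\alpha)+o(1))n^{h-1}$, where
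$$\Phi(\alpha)=r^{1-h}\sum_{v\in V(H)}\ \sum_{c}\ \prod_{u\in N_H(v)}\alpha_{c(u)}$$
and $c$ runs over the proper $r$-colorings of $H-v$. Note that $\Phi(0,1,\ldots,1)=hp$. For each $j\ge2$, some proper coloring of $H$ gives the colors $1$ and $j$ to the ends of an edge. So some product in $\Phi$ contains $\alpha_j$ but not $\alpha_1$, and
$$\Phi(0,\alpha_2,\ldots,\alpha_r)\le hp-r^{1-h}(1-\alpha_j).$$
By~\eqref{eq:Ilower}, $\alpha_j=1-o(1)$ for all $j\ge2$. These estimates are uniform in $x$, so $G$ has minimum degree at least $(1-1/r-o(1))n$.

By Theorem~\ref{thm:AES}, $G$ is a spanning subgraph of a complete $r$-partite graph $K$. The degree bound forces its part sizes to satisfy $n_i=(1/r+o(1))n$. Each edge of $K$ lies in a copy of $H$, so maximality gives $G=K$.

Finally, $\inj(H,K)$ is a symmetric polynomial $F(n_1,\ldots,n_r)$ of degree $h$. Its leading homogeneous part $f$ satisfies $f(\mu)=t(H;K_r,\mu)$. By~\eqref{eq:target}, $f(\mu)\le p-\gamma\sum_i(\mu_i-1/r)^2$. So the second derivative of $f$ at $(1/r,\ldots,1/r)$ in the direction $(1,-1,0,\ldots,0)$ is at most $-4\gamma$. Suppose that $n_1\ge n_2+2$, and put $m=(n_1+n_2)/2$. The function $s\mapsto F(m+s,m-s,n_3,\ldots,n_r)$ is even, and its second derivative is at most $(-4\gamma+o(1))n^{h-2}<0$ for $|s|\le(n_1-n_2)/2$. Hence moving a vertex from the first part to the second increases $F$, a contradiction. Thus $G=T_r(n)$.
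\end{proof}

\section{Proof of Theorem~\ref{thm:chordal}}\label{sec:chordal}

By Proposition~\ref{prop:exact}, it suffices to prove the following inequality.

\begin{theorem}\label{thm:chordal-density}
Let $H$ be chordal, let $r\ge\Delta(H)+1$, and let $(G,\mu)$ be a weighted $K_{r+1}$-free graph. Then $t(H;G,\mu)\le p_r(H)$. If $H$ has an edge, then
$$t(H;G,\mu)\le p_r(H)\left(1-\frac{\delta_r(G,\mu)}{4r^2}\right).$$
\end{theorem}

\subsection{Deleting a simplicial vertex}

Fix $(G,\mu)$ and a function $\rho$ as in Lemma~\ref{lem:weights}.

\begin{lemma}\label{lem:one}
Let $C$ be a clique of $G$ with $|C|=k<r$, and let $0\le s\le1$. Then
\begin{align}
\sum_{x\in N(C)}\mu(x)\rho(x)^{s-1}&\le\left(1-\frac kr\right)\left(\frac{\mu(N(C))}{1-k/r}\right)^s,\label{eq:holder}\\
\frac{\mu(N(C))}{1-k/r}&\le\prod_{y\in C}\rho(y)^{-1/(r-k)}.\label{eq:mass}
\end{align}
\end{lemma}

\begin{proof}
Write $\mu\rho^{s-1}=\mu^s(\mu/\rho)^{1-s}$. H\"older's inequality and the second inequality in~\eqref{eq:weights} give~\eqref{eq:holder}. The first inequality in~\eqref{eq:weights} gives
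$$\frac{\mu(N(C))}{1-k/r}\le1+\sum_{y\in C}\frac{1-\rho(y)}{r-k}\le\exp\left(\sum_{y\in C}\frac{1-\rho(y)}{r-k}\right).$$
Since $1-\rho(y)\le-\log\rho(y)$, this proves~\eqref{eq:mass}.
\end{proof}

For a graph $F$ and a vector $s\in[0,1]^{V(F)}$, define
$$Z(F,s)=\sum_{\varphi:F\to G}\ \prod_{u\in V(F)}\mu(\varphi(u))\rho(\varphi(u))^{s_u-1},$$
where the sum is over homomorphisms. The \emph{surplus} of a vertex $w$ is $(r-1)s_w-\sum_{u\in N_F(w)}s_u$. We call $s$ \emph{admissible} for $F$ if $s\in[0,1]^{V(F)}$ and all surpluses are nonnegative. The all-ones vector gives $Z(F,\one)=t(F;G,\mu)$, and it is admissible exactly when $r\ge\Delta(F)+1$.

\begin{lemma}\label{lem:eliminate}
Let $s$ be admissible for $F$, and let $v$ be a simplicial vertex of degree $k<r$. Define $s'$ on $V(F)\setminus\{v\}$ by
$$s'_w=\begin{cases}s_w-s_v/(r-k)&\text{if }w\in N_F(v),\\ s_w&\text{otherwise.}\end{cases}$$
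Then $s'$ is admissible for $F-v$, no remaining vertex has a smaller surplus than before, and
$$\frac{Z(F,s)}{p_r(F)}\le\frac{Z(F-v,s')}{p_r(F-v)}$$
provided that $p_r(F)>0$.
\end{lemma}

\begin{proof}
Let $W=N_F(v)$ and $S=\sum_{w\in W}s_w$. Each $w\in W$ is adjacent to $v$ and to the rest of $W$, so admissibility gives $rs_w\ge s_v+S$. Summing over $W$ gives $(r-k)S\ge ks_v$. Consequently,
$$rs_w\ge s_v+\frac{ks_v}{r-k}=\frac{rs_v}{r-k}\qquad(w\in W).$$
Thus $0\le s'_w\le s_w\le1$ for all $w\ne v$.

The surplus of a vertex $w\in W$ changes by
$$-\frac{(r-1)s_v}{r-k}+s_v+\frac{(k-1)s_v}{r-k}=0.$$
For $w\notin W$, the entry $s_w$ is unchanged and the entries of its neighbors do not increase, so its surplus does not decrease.

A homomorphism from $F-v$ to $G$ maps $W$ bijectively onto a clique $C$, and its extensions to $F$ correspond to the vertices of $N(C)$. Summing over these extensions with Lemma~\ref{lem:one} gives $Z(F,s)\le(1-k/r)Z(F-v,s')$. Finally, $p_r(F)=(1-k/r)p_r(F-v)$.
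\end{proof}

\subsection{Proof of Theorem~\ref{thm:chordal-density}}

\begin{proof}
Note that $p_r(H)>0$ because $r>\Delta(H)$. Start with $(H,\one)$ and apply Theorem~\ref{thm:dirac} and Lemma~\ref{lem:eliminate} until no vertices remain. This gives $t(H;G,\mu)\le p_r(H)$.

Both $t$ and $p_r$ are multiplicative over components. So, for the second assertion, we may assume that $H$ is connected and has an edge. Write $\delta=\delta_r(G,\mu)$ and $D(y)=\mu(N(y))/(1-1/r)$.

Suppose first that $H=K_r$. Each $G_y$ is $K_r$-free, so the first assertion gives $t(K_{r-1};G_y,\mu_y)\le p_{r-1}(K_{r-1})$. Since $p_r(K_r)=(1-1/r)^{r-1}p_{r-1}(K_{r-1})$, we obtain
$$t(K_r;G,\mu)\le p_r(K_r)\sum_y\mu(y)D(y)^{r-1}.$$
Apply Lemma~\ref{lem:tangent} with $g=a(y)$ and $\eta=1/(4r^2)$. By~\eqref{eq:CW}, the last sum is at most $1-\delta/(4r)$, as required.

Now suppose that $H\ne K_r$. A simplicial vertex of degree $r-1$ would lie in a component equal to $K_r$. Hence $H$ has a vertex $w$ with $1\le d_H(w)\le r-2$, and its initial surplus is at least $1$. Let $u$ be a neighbor of $w$. By Theorem~\ref{thm:dirac}, we can delete simplicial vertices until only the edge $uw$ remains. Lemma~\ref{lem:eliminate} gives $s_u,s_w\in[0,1]$ such that
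$$(r-1)s_w-s_u\ge1,\qquad(r-1)s_u-s_w\ge0,\qquad\frac{t(H;G,\mu)}{p_r(H)}\le\frac{Z(K_2,s)}{1-1/r}.$$
Put $\xi=1/r^2$. The first two inequalities imply $s_u\ge(r-1)^{-2}\ge\xi$. They also show that
$$\kappa:=1-s_w+\frac{s_u-\xi}{r-1}\qquad\text{satisfies}\qquad0\le\kappa\le1-\frac1{r-1}\le1-\xi.$$
We use~\eqref{eq:holder} with $C=\{y\}$, and then apply~\eqref{eq:mass} to the factor $D(y)^{s_u-\xi}$. This gives
$$\frac{Z(K_2,s)}{1-1/r}\le\sum_y\mu(y)\rho(y)^{s_w-1}D(y)^{s_u}\le\sum_y\mu(y)\rho(y)^{-\kappa}D(y)^{\xi}.$$
By the weighted AM--GM inequality, $\rho^{-\kappa}D^\xi\le\kappa/\rho+\xi D+1-\kappa-\xi$. Moreover, $\sum_y\mu(y)/\rho(y)\le1$ and $\sum_y\mu(y)D(y)=1-\delta/(1-1/r)\le1-\delta$. Hence $t(H;G,\mu)\le p_r(H)(1-\xi\delta)$, which completes the proof.
\end{proof}

\section{Proof of Theorems~\ref{thm:cochordal} and~\ref{thm:fractional}}\label{sec:pivot}

We derive both theorems and Corollary~\ref{cor:shameful} from one inequality.

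\begin{theorem}\label{thm:pivot-density}
Let $H$ be a graph with $h$ vertices and let $r\ge\max\{h,1\}$. There is a constant $\gamma=\gamma(H,r)\ge0$, which is positive if $H$ has an edge and $r>h$, such that
$$t(H;G,\mu)\le p_r(H)-\gamma\,\delta_r(G,\mu)$$
in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $H\in\mathcal C$ and $G$ is $K_{r+1}$-free;
\item[\rm(b)] $\chi_f(G)\le r$.
\end{enumerate}
\end{theorem}

\subsection{A recoloring inequality}

Call $v\in V(H)$ a \emph{pivot} if $d_H(v)\ge1$ and no non-neighbor of $v$ has larger degree than $v$. In this subsection, we fix a pivot $v$ and an integer $r\ge h=v(H)$.

We label the vertices of $H$ with $1,2,\ldots,r$ and an extra symbol $*$. The labels $2,\ldots,r$ are called \emph{ordinary}. A labeling $\sigma$ is \emph{valid} if
\begin{itemize}
\item $\sigma(v)=1$, and no neighbor of $v$ has the label $*$;
\item no two adjacent vertices share a label from $\{1,\ldots,r\}$.
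\end{itemize}
For $0<g\le a\le1$, give weight $g$ to the label $1$, weight $a-g$ to the label $*$, and weight $(1-a)/(r-1)$ to each ordinary label. Let $w(\sigma)$ be the product of the weights of the labels of the vertices other than $v$, and define
$$\Psi(g,a)=\sum_{\sigma\text{ valid}}w(\sigma).$$
By the symmetry of the colors, $\Psi(1/r,1/r)=p_r(H)$.

\begin{lemma}\label{lem:recolor}
There are constants $\kappa,\gamma\ge0$, depending only on $H$, $v$ and $r$, such that
$$\Psi(g,a)\le p_r(H)+\kappa\left(\frac1{rg}-1\right)-\gamma\left(a-\frac1r\right)\qquad\text{for all }0<g\le a\le1.$$
If $r>h$, then $\gamma>0$.
\end{lemma}

\begin{proof}
Put $p=p_r(H)$, $d=d_H(v)$, $\theta=(r-h)/r$ and $\psi(g)=\Psi(g,g)$. By continuity, we may assume that $a<1$.

We first compute two derivatives. Fix $u\ne v$ and a valid labeling $\sigma'$ of $H-u$. Let $k_u$ be the number of distinct ordinary labels on $N_H(u)$. Since $v$ has the label $1$, we have $k_u\le h-2\le r-2$. Exactly $r-1-k_u\ge1$ ordinary labels extend $\sigma'$ to a valid labeling of $H$, and these extensions have total weight
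$$w(\sigma')(1-a)\frac{r-1-k_u}{r-1}.$$
The label $*$ extends $\sigma'$ exactly when $u\notin N_H(v)$. The label $1$ extends it exactly when no neighbor of $u$ has the label $1$.

For a valid $\sigma$, let $O(\sigma)$ be the set of vertices with ordinary labels, and define
\begin{align*}
\beta^*(\sigma)&=\sum_{u\in O(\sigma)}\left(1-\frac{r-1}{r-1-k_u}\,\one[u\notin N_H(v)]\right),\\
\beta(\sigma)&=\sum_{u\in O(\sigma)}\left(1-\frac{r-1}{r-1-k_u}\,\one[\text{no neighbor of $u$ has label }1]\right).
\end{align*}
Apply the product rule, and express the term belonging to each pair $(u,\sigma')$ through the weight of its ordinary extensions. We obtain
\begin{align}
(1-a)\frac{\partial\Psi}{\partial a}(g,a)&=-\sum_{\sigma\text{ valid}}w(\sigma)\beta^*(\sigma),\label{eq:da}\\
(1-g)\psi'(g)&=-\sum_{\sigma\text{ valid, without }*}w_g(\sigma)\beta(\sigma),\label{eq:dg}
\end{align}
where $w_g$ denotes the weight when $a=g$. We claim that
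\begin{equation}\label{eq:beta}
\theta\le\beta^*(\sigma)\le\beta(\sigma)\le h-1.
\end{equation}
The last two inequalities are immediate. For the first, all $d$ neighbors of $v$ lie in $O(\sigma)$, and each contributes $1$ to $\beta^*(\sigma)$. This settles the case $d=h-1$. Otherwise, each non-neighbor $u\in O(\sigma)$ contributes $-k_u/(r-1-k_u)$, and $k_u\le d$ because $v$ is a pivot. Hence
$$\beta^*(\sigma)\ge d-\frac{(h-1-d)d}{r-1-d}=\frac{d(r-h)}{r-1-d}\ge\theta.$$

By~\eqref{eq:da} and~\eqref{eq:beta}, the function $\Psi(g,a)(1-a)^{-\theta}$ is non-increasing in $a$. Therefore
\begin{equation}\label{eq:offdiag}
\Psi(g,a)\le\psi(g)\left(\frac{1-a}{1-g}\right)^\theta\le\psi(g)\bigl(1-\theta(a-g)\bigr).
\end{equation}

It remains to bound $\psi$. Put $z=(1-g)/(1-1/r)$ and $B=\sum w_{1/r}(\sigma)\beta(\sigma)$, with the sum taken as in~\eqref{eq:dg}. By~\eqref{eq:beta}, $\theta p\le B\le(h-1)p$. If $\sigma$ gives the label $1$ to $j$ vertices other than $v$, then
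$$\frac{w_g(\sigma)}{w_{1/r}(\sigma)}=(rg)^jz^{h-1-j}.$$
This ratio is at least $z^{h-1}$ when $g\ge1/r$, and at most $z^{h-1}$ when $g\le1/r$. Recall that $\beta\ge0$, and note that $(1-g)\frac{d}{dg}z^{h-1}=-(h-1)z^{h-1}$. So~\eqref{eq:dg} shows that $\psi(g)-Bz^{h-1}/(h-1)$ is largest at $g=1/r$. With $b=B/(r-1)$, we deduce
$$\psi(g)\le p+\frac B{h-1}(z^{h-1}-1)\le p+b(z^{r-1}-1)=:R(g),$$
where the second step uses the concavity of $y\mapsto y^{(h-1)/(r-1)}$.

We have $R(g)\ge p-b\ge p(r-h)/(r-1)\ge\theta p$. Thus~\eqref{eq:offdiag} gives $\Psi(g,a)\le R(g)-\theta^2p(a-g)$. Now apply Lemma~\ref{lem:tangent} with $\eta=\theta^2/(4r^2)$, and put $\kappa=b(1-\eta)$ and $\gamma=b\eta r$. This yields
$$\Psi(g,a)\le p+\kappa\left(\frac1{rg}-1\right)-\gamma\left(g-\frac1r\right)-\theta^2p(a-g).$$
Since $\gamma\le\theta^2p$, the stated inequality follows. If $r>h$, then $\theta$, $b$ and $\gamma$ are all positive.
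\end{proof}

We next relate $\Psi$ to homomorphisms. For $x\in V(G)$, let
$$t_v(x)=\sum_{\varphi:\,\varphi(v)=x}\ \prod_{u\ne v}\mu(\varphi(u)),$$
where $\varphi$ runs over homomorphisms from $H$ to $G$. Then $t(H;G,\mu)=\sum_x\mu(x)t_v(x)$.

\begin{lemma}\label{lem:rooted}
Let $x\in V(G)$. If $N(x)\ne\varnothing$, assume that $t(F;G_x,\mu_x)\le p_{r-1}(F)$ for every induced subgraph $F$ of $H-v$.
\begin{enumerate}
\item[\rm(i)] If $J$ is an independent set of $G$ containing $x$, then $t_v(x)\le\Psi(\mu(J),a(x))$.
\item[\rm(ii)] If the non-neighbors of $v$ form an independent set of $H$, then $t_v(x)\le\Psi(a(x),a(x))$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $N(x)=\varnothing$, then $t_v(x)=0$ because $d_H(v)\ge1$. So assume otherwise, and let $A=V(G)\setminus N(x)$. In case (i) we have $J\subseteq A$, and in case (ii) we set $J=A$. Write $g=\mu(J)$ and $a=a(x)$.

For a homomorphism $\varphi$ with $\varphi(v)=x$, put $I=\varphi^{-1}(J)$ and $S=\varphi^{-1}(A\setminus J)$. Then $v\in I$, and $I\cup S$ contains no neighbor of $v$. In both cases, $I$ is independent. Fix such sets $I$ and $S$, and let $F=H-(I\cup S)$. Ignoring all edges that meet $I\cup S$, we see that these homomorphisms contribute at most
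$$g^{|I|-1}(a-g)^{|S|}(1-a)^{v(F)}\,t(F;G_x,\mu_x)\le g^{|I|-1}(a-g)^{|S|}(1-a)^{v(F)}p_{r-1}(F).$$
The right-hand side is the total weight of the valid labelings with $\sigma^{-1}(1)=I$ and $\sigma^{-1}(*)=S$. Summing over $I$ and $S$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pivot-density}}

\begin{proof}
We use induction on $h$, treating the two cases separately. If $H$ has no edge, take $\gamma=0$. So assume that $H$ has an edge, and write $p=p_r(H)$ and $\delta=\delta_r(G,\mu)$.

(a) If $H$ is chordal, apply Theorem~\ref{thm:chordal-density}, noting that $r\ge h\ge\Delta(H)+1$. Otherwise, let $v$ be the last vertex added in a construction of $H$. Its non-neighbors form an independent set, so each of them has its neighborhood inside $N_H(v)$. Since $H$ has an edge, it follows that $v$ is a pivot.

The class $\mathcal C$ is closed under taking induced subgraphs, each $G_x$ is $K_r$-free, and $r-1\ge h-1$. By the induction hypothesis and the nonnegativity of $\delta_{r-1}$, the assumption of Lemma~\ref{lem:rooted} holds for every $x$. Lemmas~\ref{lem:rooted}(ii) and~\ref{lem:recolor}, together with~\eqref{eq:CW}, give
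$$t(H;G,\mu)\le p+\kappa\left(\sum_x\frac{\mu(x)}{ra(x)}-1\right)-\gamma\delta\le p-\gamma\delta.$$

(b) Let $v$ be a vertex of maximum degree, which is a pivot. Let $J$ be a random independent set of $G$ that contains each vertex with probability $1/r$. For $y\in N(x)$, we have
$$\Prb(y\in J\mid x\notin J)=\frac{1/r}{1-1/r}=\frac1{r-1}.$$
Hence $\chi_f(G_x)\le r-1$, and the induction hypothesis again supplies the assumption of Lemma~\ref{lem:rooted}. By Lemmas~\ref{lem:rooted}(i) and~\ref{lem:recolor},
\begin{align*}
t(H;G,\mu)&=r\,\E\sum_{x\in J}\mu(x)t_v(x)\\
&\le r\,\E\sum_{x\in J}\mu(x)\left[p+\kappa\left(\frac1{r\mu(J)}-1\right)-\gamma\left(a(x)-\frac1r\right)\right]\\
&=p+\kappa\bigl(\Prb(J\ne\varnothing)-1\bigr)-\gamma\delta\ \le\ p-\gamma\delta.
\end{align*}
Taking the smaller of the two constants $\gamma$ when $H\in\mathcal C$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:cochordal} and~\ref{thm:fractional} and Corollary~\ref{cor:shameful}]
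For $r\ge v(H)+1$, Theorem~\ref{thm:pivot-density} gives~\eqref{eq:target} with $\gamma>0$ for the relevant class of hosts. Both theorems now follow from Proposition~\ref{prop:exact}. For the corollary, apply Theorem~\ref{thm:pivot-density}(b) to the complete graph on the colors of positive probability, weighted by their probabilities.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We first verify the sharpness claimed in the introduction. Let $2\le r\le\Delta-2\sqrt\Delta-1$ and put $m=\Delta-1-r$, so that $m\ge2\sqrt r$. Give weight $1/(\Delta+1)$ to $r-1$ vertices of $K_r$, and give the remaining weight to the last vertex. Then
$$t(K_{1,\Delta};K_r,\mu)\ge\frac{r-1}{\Delta+1}\left(\frac\Delta{\Delta+1}\right)^\Delta>\frac{r-1}{e(\Delta+1)}.$$
On the other hand, $re^{m/r}\ge r+m+m^2/(2r)\ge\Delta+1$, and so
$$p_r(K_{1,\Delta})=\left(1-\frac1r\right)^\Delta\le\frac{r-1}{e\,re^{m/r}}\le\frac{r-1}{e(\Delta+1)}.$$
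Thus an unbalanced complete $r$-partite graph has more copies of the star than $T_r(n)$ for all large $n$.

Our results also bear on monotonicity. Yang~\cite{Yang} and Wang, Kang, and Zhao~\cite{WKZ} showed that a $K_r$-Tur\'an-good graph need not be $K_{r+1}$-Tur\'an-good. In~\cite{WKZ}, this occurs for split graphs on at most $h$ vertices with $r=h-2\sqrt h+O(1)$. By Theorem~\ref{thm:chordal}, it cannot occur for such graphs when $r\ge h$. Hence the largest $r$ at which monotonicity fails for a chordal graph on at most $h$ vertices is $(1+o(1))h$.

The proof of Theorem~\ref{thm:pivot-density}(b) does not extend directly to all $K_{r+1}$-free hosts. It needs independent sets of weight about $1/r$, and a join of five-cycles shows that these need not exist. Lemma~\ref{lem:rooted} discards the constraints between vertices mapped into $N(x)$ and those mapped outside it, and a proof of the full conjecture along these lines would have to retain some of them. Theorem~\ref{thm:chordal} suggests that an even stronger statement may hold.

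\begin{question}
Is every graph $H$ $K_{r+1}$-Tur\'an-good for all $r\ge\Delta(H)+1$?
\end{question}

\end{document}
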